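\documentclass{amsart}

\usepackage{amssymb}

\newcommand{\nr}{\mathrm{nr}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\mmu}{\boldsymbol{\mu}}
\newcommand{\s}{\sigma}
\newcommand{\la}{\lambda}

\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Skew}{Skew}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Spin}{Spin}

\numberwithin{equation}{section}

\newtheorem{mainthm}[equation]{Main Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{eg}[equation]{Example}

\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}

\newcommand{\para}[1]{\par\smallskip\noindent\refstepcounter{equation}\textbf{\theequation. #1.}}

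\begin{document}

\title[Noether's problem in type $D_n$]
{Noether's problem for adjoint groups of type $D_n$ and for special orthogonal groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an adjoint group of type $D_n$ over a field of characteristic $\ne 2$ has a stably rational classifying variety whenever $n$ is not divisible by $4$. The proof passes through the special orthogonal groups of algebras with involution. Their classifying varieties are stably rational when the algebra has index at most $4$. In every larger index we give examples that are not retract rational. The obstruction is an unramified class of degree $6$, and there is never one of degree at most $3$.
\end{abstract}

\maketitle

Let $G$ be an affine algebraic group over a field $F$ of characteristic $\ne 2$. A \emph{classifying variety} $BG$ is a quotient $U/G$, where $U$ is a nonempty open subset of a representation of $G$ and $U \to U/G$ is a $G$-torsor. Its stable birational class depends only on $G$, and Noether's problem asks whether $BG$ is stably rational; see \cite{CTS}.

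We write $H^d(K)$ for $H^d(K, \Z/2)$. For an integral $F$-variety $X$, the group $H^d_\nr(X)$ consists of the classes in $H^d(F(X))$ that have residue zero at all discrete valuations of $F(X)$ trivial on $F$. If $X$ is retract rational, and in particular if it is stably rational, then $H^d_\nr(X) = H^d(F)$ \cite[2.15]{M:cyc}. If $-1$ is a square in $F$, each $\alpha \in H^2(F)$ has divided powers $\alpha^{[k]} \in H^{2k}(F)$; they are recalled in \ref{divided}.

This paper treats Noether's problem for two families of groups of type $D_n$. Below, $A$ is a central simple $F$-algebra of even degree with an orthogonal involution $\s$, and $[A] \in H^2(F)$ is its Brauer class.

\begin{mainthm} \label{MT}
\leavevmode
\begin{enumerate}
\item If $G$ is an adjoint group of type $D_n$ over $F$, where $n \ge 3$ is not divisible by $4$, then $BG$ is stably rational.
\item If $\ind A \le 4$, then $BSO(A,\s)$ is stably rational.
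\item If $-1$ is a square in $F$ and $[A]^{[3]} \ne 0$, then $H^6_\nr(BSO(A,\s)) \ne H^6(F)$. Hence $BSO(A,\s)$ is not retract rational.
\end{enumerate}
\end{mainthm}

For example, (1) shows that the field of rational invariants of two or more complex skew-symmetric matrices of size $2n$ under conjugation by $SO_{2n}$ is stably rational for these $n$. Part (3) shows that the bound in (2) is sharp. Over an iterated Laurent series field on $\C$, every pair $(A,\s)$ falls under (2) or (3); see \ref{laurent}.

The closest earlier work on (1) is due to Saltman \cite{S}. He proved stable rationality for $PSp_{2n}$ and for the disconnected group $PO_{2n}$ when $4 \nmid n$. Saltman and Tignol \cite{ST} proved retract rationality for these two groups when $n \equiv 4 \bmod 8$. Passing from $PO_{2n}$ to its identity component adjoins a square root of the discriminant to the field of invariants, and we know of no earlier result on this quadratic extension for general $n$. As for (3), the first simple groups with $BG$ not stably rational were found by Merkurjev \cite{M:ur}. They are simply connected and are detected by unramified cohomology of degree $3$. In that degree the groups $SO(A,\s)$ have no nonconstant unramified classes (\ref{low}).

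\medskip

All three parts concern one family of varieties, which parametrize the orthogonal involutions on $A$ with prescribed discriminant. In degree $4$ such a variety is stably rational as soon as it has a point, because a certain torus attached to a quartic algebra is rational (\S\ref{deg4}). This gives (2), and it reduces (1) to the invariants of two $2 \times 2$ matrices (\S\S\ref{ind4} and \ref{adjoint}). For (3), we show that the residues of the Clifford invariant are reduced norms, so that multiplication by $[A]^{[2]}$ kills them (\S\ref{ramsec}). The use of higher unramified classes as obstructions to rationality goes back to Colliot-Th\'el\`ene and Ojanguren \cite{CTO}.

\begin{rmk}
We do not settle Noether's problem for adjoint groups of type $D_n$ with $4 \mid n$. Part (3) shows that our method cannot do so, since the fibers that it uses stop being stably rational. We also leave open the case of $SO(A,\s)$ when $\ind A \ge 8$ and $[A]^{[3]}$ vanishes over $F(\sqrt{-1})$.
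\end{rmk}

\section{Vocabulary} \label{vocab}

Our reference for algebras with involution is \cite{KMRT}. We write $X \sim X'$ if the varieties $X$ and $X'$ are stably birational. Quotients are formed on open subsets where they exist.

\para{The no-name lemma} \label{noname}
If $X \to X/G$ is a $G$-torsor and $U$ is a nonempty $G$-stable open subset of a representation, then $(X \times U)/G$ is open in a vector bundle over $X/G$. Thus $(X \times U)/G \sim X/G$.

It follows that $BG' \sim BG$ when $G'$ is the twist of $G$ by a $G$-torsor $T$. Indeed, let $U/G$ and $U'/G'$ be classifying varieties. Both $U \times T \to U/G$ and $T \times U' \to U'/G'$ are torsors under $G \times G'$, so both bases are stably birational to $(U \times T \times U')/(G \times G')$.

\para{The varieties $X_\la(A)$} \label{Xdef}
Let $A$ be a central simple $F$-algebra of even degree and exponent at most $2$. It has a symplectic involution $\tau$ \cite[3.1, 2.8]{KMRT}. For $\la \in F^\times$, put
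\[
X_\la(A) = \{ (s,z) \in \Skew(A,\tau) \times \Gm \mid \Nrd(s) = \la z^2 \}.
\]
Any other symplectic involution is $\tau' = \Int(w) \circ \tau$ for an invertible $w \in \Sym(A,\tau)$. Then $\Nrd(w)$ is a square \cite[2.7, 2.9]{KMRT}, and $s \mapsto sw^{-1}$ carries $\Skew(A,\tau)$ onto $\Skew(A,\tau')$. So, up to isomorphism, $X_\la(A)$ depends only on $A$ and on the square class of $\la$.

The group $GL_1(A)$ acts on $X_\la(A)$ by
\[
a \cdot (s,z) = (a s \tau(a), \Nrd(a) z).
\]
Suppose that $A$ is a matrix algebra and $\tau(a) = J a^t J^{-1}$, with $J$ alternating. Then $s \mapsto sJ$ identifies $\Skew(A,\tau)$ with the space of symmetric matrices $S$, and the action becomes $S \mapsto aSa^t$. Over a separable closure, all nondegenerate symmetric matrices are congruent and have isometries of determinant $-1$. Hence $X_\la(A)$ is homogeneous. It is \'etale over $\Skew(A,\tau)$, so it is smooth and geometrically integral.

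\para{The link with $SO$} \label{link}
Let $(s_0,z_0)$ be an $F$-point of $X_\la(A)$. The involution $\s = \Int(s_0) \circ \tau$ is orthogonal, and the stabilizer of $(s_0,z_0)$ is
\[
SO(A,\s) = \{ a \mid a \s(a) = 1,\ \Nrd(a) = 1 \}.
\]
The orbit map is separable, because $a \mapsto a s_0 + s_0 \tau(a)$ maps $A$ onto $\Skew(A,\tau)$. Therefore
\[
X_\la(A) \cong GL_1(A)/SO(A,\s).
\]
This is a classifying variety for $SO(A,\s)$, since $GL_1(A)$ is open in the representation $A$. Every orthogonal involution arises in this way, with $\la = \Nrd(s_0)$ and $z_0 = 1$ \cite[2.7]{KMRT}. Finally, $(s,z) \mapsto (s s_0^{-1}, z/z_0)$ identifies $X_\la(A)$ with
\begin{equation} \label{Ydef}
Y = \{ (u,z) \in \Sym(A,\s) \times \Gm \mid \Nrd(u) = z^2 \}.
\end{equation}

\section{Degree $4$} \label{deg4}

The goal of this section is the following.

\begin{prop} \label{prop4}
Let $A$ have degree $4$ and exponent at most $2$. If $\la$ lies in $\Nrd(A^\times) F^{\times 2}$, then $X_\la(A)$ is stably rational.
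\end{prop}

We prove it after two lemmas. The first is due to Knus, Lam, Shapiro, and Tignol \cite{KLST}. We include a short proof, which uses the device of making both $\Trd(b)$ and $\Trd(b^{-1})$ vanish, as in \cite{H}.

\begin{lem} \label{point}
Under the hypotheses of \ref{prop4}, $X_\la(A)$ has an $F$-point.
\end{lem}

\begin{proof}
Suppose first that $A = M_2(Q)$ for a quaternion algebra $Q$, and let $\tau$ be the conjugate transpose. We may assume that $\la = \Nrd(a)$ with $a \in Q^\times$. The pure quaternions $s_1$ with $\Trd(s_1 a) = 0$ form a subspace of dimension at least $2$ in a nondegenerate quadratic space of dimension $3$, so one of them is invertible. Then $\diag(s_1, s_1 a)$ is skew and has reduced norm $\la \Nrd(s_1)^2$.

Now let $A$ be a division algebra and $\la = \Nrd(a)$. The space $\Sym(A,\tau)$ has dimension $6$. For $w$ in this space, put $\bar w = \frac12 \Trd(w) - w$. Then $w \bar w \in F$ and $\Nrd(w) = (w \bar w)^2$ \cite[2.9]{KMRT}. Choose $w \ne 0$ satisfying the two linear equations
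\[
\Trd(wa) = 0 \quad \text{and} \quad \Trd(a^{-1} \bar w) = 0.
\]
For $b = wa$ we get $\Trd(b) = \Trd(b^{-1}) = 0$. So the reduced characteristic polynomial of $b$ is even, and its roots $\beta_1, \ldots, \beta_4$ come in opposite pairs.

Consider the endomorphism $v \mapsto bv + v\tau(b)$ of $\Sym(A,\tau)$. Over a splitting field, this space is the second exterior power of the standard module, and the endomorphism is the action of $b$ as a derivation. Its eigenvalues are the $\beta_i + \beta_j$ with $i < j$, so it kills some $v \ne 0$. Then $bv = wav$ is skew, and its reduced norm lies in $\la F^{\times 2}$.
\end{proof}

\begin{lem} \label{torus}
Let $L$ be a quartic \'etale algebra over a field $K$. The torus
\[
T_L = \{ (u,z) \in R_{L/K}(\Gm) \times \Gm \mid N_{L/K}(u) = z^2 \}
\]
is rational over $K$.
\end{lem}

\begin{proof}
The cocharacter lattice of $T_L$ is
\[
\Lambda = \{ (n_1, \ldots, n_4) \in \Z^4 \mid n_1 + \cdots + n_4 \text{ is even} \},
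\]
and the Galois group permutes the standard basis $e_1, \ldots, e_4$ of $\Z^4$. The vectors
\[
v = e_1 + e_2 + e_3 + e_4, \quad e_1 + e_2, \quad e_1 + e_3, \quad e_1 + e_4
\]
have determinant $\pm 2$, so they are a basis of $\Lambda$. The vector $v$ is fixed and defines a subtorus $\Gm \subset T_L$. Modulo $v$, each $e_i + e_j$ with $i \ne j$ is one of the other three basis vectors or its negative. Thus the Galois group permutes a basis of $\Lambda/\Z v$ up to sign. So $T_L/\Gm$ is a product of Weil restrictions of one-dimensional tori, and it is rational. By Hilbert's Theorem 90, $T_L$ is birational to $\Gm \times (T_L/\Gm)$.
\end{proof}

\begin{proof}[Proof of \ref{prop4}]
By \ref{point}, we may replace $X_\la(A)$ by the variety $Y$ of \eqref{Ydef}. Let $R \subset \Sym(A,\s)$ be the open set of elements with separable reduced characteristic polynomial. It is nonempty because $\s$ is orthogonal. Put
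\[
\widetilde{Y} = \{ (x,u,z) \in R \times Y \mid u \in R,\ xu = ux \}.
\]
The centralizer of an element of $R$ is the quartic \'etale algebra that it generates, and this algebra consists of symmetric elements. Writing $x$ in the basis $1, u, u^2, u^3$, we identify $\widetilde{Y}$ with a nonempty open subset of $Y \times \mathbb{A}^4$.

On the other hand, the generic fiber of the projection $(x,u,z) \mapsto x$ is a nonempty open subset of $T_L$, where $K = F(R)$ and $L = K[x]$. By \ref{torus}, $\widetilde{Y}$ is rational.
\end{proof}

\section{Index at most $4$} \label{ind4}

In this section, all algebras have even degree at least $4$, exponent at most $2$, and index at most $4$.

\begin{prop} \label{propind}
If $\la$ lies in $\Nrd(A^\times) F^{\times 2}$, then $X_\la(A)$ is stably rational.
\end{prop}

\begin{proof}
By \ref{prop4}, we may assume that $\deg A > 4$. Write $A = M_m(D)$, where $D$ has degree $2$ or $4$ and need not be a division algebra. Let $\tau$ be the conjugate transpose with respect to a symplectic involution on $D$. Divide matrices into blocks so that the diagonal blocks are algebras $A_1$ and $A_2$ with $\deg A_1 = 4$. A skew element with invertible upper left block has a unique expression
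\begin{equation} \label{gauss}
s = g \cdot \diag(s_1,s_2) \cdot \tau(g), \qquad
g = \begin{pmatrix} 1 & 0 \\ y & 1 \end{pmatrix}, \quad s_i \in \Skew(A_i,\tau).
\end{equation}
So $X_\la(A)$ is birational to the product of an affine space and
\begin{equation} \label{Xprime}
X' = \{ (s_1,s_2,z) \mid \Nrd(s_1) \Nrd(s_2) = \la z^2 \ne 0 \}.
\end{equation}

Let $K$ be the function field of the affine space $\Skew(A_2,\tau)$. The generic fiber of $X'$ over this space is $X_\nu(A_1 \otimes K)$, where $\nu = \la/\Nrd(s_2)$. Brauer-equivalent algebras have the same reduced norms, so $\nu$ is a reduced norm from $A_1 \otimes K$ up to a square. By \ref{prop4}, the generic fiber is stably rational over $K$.
\end{proof}

\begin{cor} \label{morita}
If $A$ and $A'$ are Brauer-equivalent, then $X_\la(A) \sim X_\la(A')$ for every $\la \in F^\times$.
\end{cor}

\begin{proof}
Over the function field of either variety, $\la$ is a reduced norm up to a square. By \ref{propind}, each projection from $X_\la(A) \times X_\la(A')$ has a stably rational generic fiber.
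\end{proof}

\section{Adjoint groups} \label{adjoint}

Here we prove:

\begin{prop} \label{propadj}
Let $q$ be a nondegenerate quadratic form of dimension $2n$ over $F$, where $n \ge 2$ and $4 \nmid n$. Then $B(SO(q)/\mmu_2)$ is stably rational.
\end{prop}

\para{Setup} \label{setup}
Fix $d \in \{2,4\}$ and $\la \in F^\times$, and put $H = Sp_d/\mmu_2$. Torsors under $H$ correspond to algebras of degree $d$ with symplectic involution. For each $m \ge 1$, embed $H$ diagonally in
\[
\Gamma_m = GL_{dm}/\mmu_2.
\]
Give $M_{dm}(F) = M_m(M_d(F))$ the conjugate transpose $\tau$ with respect to the standard symplectic involution on $M_d(F)$, and put $Z_m = X_\la(M_{dm}(F))$. The action in \ref{Xdef} factors through $\Gamma_m$. Its restriction to $H$ conjugates $s$ and fixes $z$.

Choose a classifying variety $U/H$ and set
\[
W_m = (U \times Z_m)/H.
\]
By \ref{noname}, the stable birational class of $W_m$ does not depend on $U$.

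\begin{lem} \label{changem}
If $dm \ge 4$ and $dm' \ge 4$, then $W_m \sim W_{m'}$.
\end{lem}

\begin{proof}
Let $D$ be the algebra of degree $d$ over $F(U/H)$ given by the generic $H$-torsor. The generic fibers of $W_m$ and $W_{m'}$ over $U/H$ are $X_\la(M_m(D))$ and $X_\la(M_{m'}(D))$. Apply \ref{morita}.
\end{proof}

\begin{lem} \label{reduce}
Suppose that $m$ is odd. For every $\Gamma_m$-torsor $T$ over an extension $K$ of $F$, the variety $T/H$ is stably rational over $K$.
\end{lem}

\begin{proof}
The kernel of $\Gamma_m \to PGL_{dm}$ is central and isomorphic to $\Gm$. Hence $T$ is determined up to isomorphism by the associated algebra $A$ of degree $dm$. The Brauer class of $A$ comes from $H^2(K,\mmu_2)$, so its index is a power of $2$ and divides $d$. Thus $A \cong M_m(D)$, where $D$ has degree $d$ and carries a symplectic involution $\tau$. It follows that $T$ is induced from the $H$-torsor of $(D,\tau)$, and that
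\[
T/H \cong GL_1(A)/Sp(D,\tau).
\]
This is a classifying variety for $Sp(D,\tau)$. Another one is $GL_1(D)/Sp(D,\tau)$, which the map $a \mapsto a\tau(a)$ identifies with an open subset of the vector space $\Sym(D,\tau)$.
\end{proof}

\begin{lem} \label{model}
Suppose that $m$ is odd, and let $G \subset \Gamma_m$ be the stabilizer of an $F$-point of $Z_m$. Then $BG \sim W_m$.
\end{lem}

\begin{proof}
Choose $U$ so that $U/\Gamma_m$ is a classifying variety for $\Gamma_m$. Since $Z_m = \Gamma_m/G$, we have a morphism
\[
W_m = (U \times Z_m)/H \longrightarrow (U \times Z_m)/\Gamma_m = U/G.
\]
Its generic fiber is $T/H$ for a $\Gamma_m$-torsor $T$, and \ref{reduce} applies.
\end{proof}

\begin{proof}[Proof of \ref{propadj}]
Write $2n = dm$ with $d \in \{2,4\}$ and $m$ odd. By \ref{link}, for a suitable $\la$ the group $G = SO(q)/\mmu_2$ is the stabilizer of an $F$-point of $Z_m$. So $BG \sim W_m$ by \ref{model}.

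We use the classical fact that $PGL_2$ acts generically freely on pairs $(s_1,s_2)$ of traceless $2 \times 2$ matrices, and that the field of invariants is
\begin{equation} \label{pairs}
F(\det s_1,\ \det s_2,\ \tr(s_1 s_2)),
\end{equation}
with algebraically independent generators.

Suppose that $d = 2$. Then $H = PGL_2$, and $W_m \sim W_2$ by \ref{changem}. Apply the decomposition \eqref{gauss} to $M_2(M_2(F))$, this time with two blocks of degree $2$. It is $H$-equivariant, and $H$ acts linearly on $y$. By \ref{noname}, $W_2 \sim X'/H$, with $X'$ as in \eqref{Xprime}. The function field of $X'/H$ is obtained from \eqref{pairs} by adjoining $z$ with $\la z^2 = \det s_1 \det s_2$. So it is the rational function field $F(\det s_1, \tr(s_1 s_2), z)$.

Suppose that $d = 4$. Then $W_m \sim W_1$ by \ref{changem}. The variety $Z_1$ has an $F$-point by \ref{point}. Its stabilizer $G_1$ in $\Gamma_1$ is adjoint of type $D_2 = A_1 \times A_1$, and $W_1 \sim BG_1$ by \ref{model}. The group $G_1$ is an inner form of $R_{E/F}(PGL_2)$ for a quadratic \'etale $F$-algebra $E$. Since it is adjoint, \ref{noname} gives $BG_1 \sim BR_{E/F}(PGL_2)$. By \eqref{pairs}, $PGL_2$ has a rational classifying variety over $E$. Its Weil restriction is a rational classifying variety for $R_{E/F}(PGL_2)$.
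\end{proof}

\section{Ramification} \label{ramsec}

In this section, $-1$ is a square in $F$. We fix $(A,\s)$ of even degree at least $4$ and write
\[
G = SO(A,\s), \qquad \alpha = [A], \qquad X = X_\la(A) = GL_1(A)/G,
\]
with base point $(s_0,1)$ as in \ref{link}. For each extension $K$ of $F$, the double cover $\Spin(A,\s) \to G$ gives a connecting map
\[
c \colon H^1(K,G) \longrightarrow H^2(K),
\]
the \emph{Clifford invariant}. If $A_K$ is split, then $G_K = SO(q)$ for a quadratic form $q$. In that case, by \cite{Sp},
\begin{equation} \label{springer}
c(\xi) = w_2(q_\xi) + w_2(q),
\end{equation}
where $q_\xi$ is the twist of $q$ by $\xi$ and $w_2$ is the Hasse invariant.

\para{Divided powers} \label{divided}
By Merkurjev's theorem \cite{M:2}, $\alpha$ is a sum of symbols $\alpha_i = (a_i) \cup (b_i)$. Because $-1$ is a square, the class
\[
\alpha^{[k]} = \sum_{i_1 < \cdots < i_k} \alpha_{i_1} \cup \cdots \cup \alpha_{i_k}
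\]
does not depend on the choice of this sum \cite{K, V}. In particular, for $k \ge 1$ it vanishes over every field that splits $A$. Since $\alpha_i \cup \alpha_i = 0$, we have
\begin{equation} \label{three}
\alpha^{[2]} \cup \alpha = 3 \alpha^{[3]} = \alpha^{[3]}.
\end{equation}

\begin{lem} \label{residue}
Let $K$ be an extension of $F$ with a discrete valuation that is trivial on $F$ and has residue field $E$. For each $\xi \in H^1(K,G)$, the residue $\partial c(\xi) \in H^1(E)$ is the square class of a reduced norm from $A_E$.
\end{lem}

\begin{proof}
We may assume that $K$ is complete. By Cohen's theorem, its valuation ring is isomorphic to $E[[t]]$. By Hensel's lemma, an Azumaya algebra with orthogonal involution over this ring is determined by its reduction. So we may assume that $F = E$ and $K = E((t))$.

If $A$ is split, every element of $E^\times$ is a reduced norm. Otherwise, write $A = M_m(D)$ for a division algebra $D$ of even degree $r$, and take $\tau$ to be the conjugate transpose with respect to a symplectic involution on $D$. Since $H^1(K,GL_1(A)) = 1$, the torsor $\xi$ is the fiber of $GL_1(A) \to X$ over some $K$-point $(s,z)$. Skew-hermitian forms over the noncommutative division algebra $D((t))$ are diagonalizable. After moving $(s,z)$ in its orbit, we therefore have
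\[
s = \diag(t^{e_1} s_1, \ldots, t^{e_m} s_m),
\]
where each $s_i$ is a skew unit of $D[[t]]$. We claim that $\partial c(\xi)$ is the square class of
\[
\delta = \prod_i \Nrd_D(s_i(0))^{e_i}.
\]

Let $E'$ be the function field of the Severi--Brauer variety of $D$. The map $H^1(E) \to H^1(E')$ is injective, so it suffices to check the claim over $E'((t))$. Split $D$ over $E'$, and pass from skew elements to symmetric matrices as in \ref{Xdef}. Then $s_0$ gives a form $q$ defined over $E'$, and $s$ gives
\[
q_\xi \cong \langle t^{e_1} \rangle q_1 \perp \cdots \perp \langle t^{e_m} \rangle q_m.
\]
Here $q_i$ is unimodular over $E'[[t]]$ of dimension $r$, and its determinant is $\Nrd(s_i)$ up to a square.

Diagonalize each $q_i$ over $E'[[t]]$. This writes $q_\xi$ as $\langle t^{f_1} u_1, \ldots, t^{f_{mr}} u_{mr} \rangle$, where the $u_j$ are units and $\sum f_j = r \sum e_i$ is even. We have $(t) \cup (t) = 0$, and $w_2(q)$ is unramified. So \eqref{springer} gives
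\[
\partial c(\xi) = \sum_j \Big( \sum_{l \ne j} f_l \Big) (u_j(0)) = \sum_j f_j \, (u_j(0)) = (\delta). \qedhere
\]
\end{proof}

\begin{cor} \label{unram}
With $K$ and $\xi$ as in \ref{residue}, the class $\alpha^{[2]} \cup c(\xi) \in H^6(K)$ has residue zero.
\end{cor}

\begin{proof}
The residue is $\alpha^{[2]}_E \cup (\delta)$, where $\delta$ is a reduced norm from the division algebra underlying $A_E$. So $\delta = N_{L/E}(x)$ for a maximal subfield $L$ of that algebra and some $x \in L^\times$. The field $L$ splits $A$, and it is separable over $E$ because its degree is a power of $2$. By the projection formula, the residue is the corestriction of $\alpha^{[2]}_L \cup (x) = 0$.
\end{proof}

Let $\xi_0 \in H^1(F,G)$ be the torsor of improper isometries of $(A,\s)$. It is the fiber of $GL_1(A) \to X$ over $(s_0,-1)$. Its Clifford invariant is known \cite{B, GTW}; we prove the case that we need.

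\begin{lem} \label{bartels}
If $\ind A \ge 4$, then $c(\xi_0) = \alpha$.
\end{lem}

\begin{proof}
Improper isometries exist over every splitting field of $A$. So $c(\xi_0)$ dies over the function field of the Severi--Brauer variety of $A$, and it is $0$ or $\alpha$ by Amitsur's theorem. No quadratic extension splits $A$. It therefore suffices to prove that $c(\xi_0) = \alpha$ after an extension of degree at most $2$, and we may assume that the Clifford algebra of $(A,\s)$ is a product $C_+ \times C_-$.

The homomorphism $\Spin(A,\s) \to GL_1(C_+)$ maps the kernel of $\Spin(A,\s) \to G$ onto $\{\pm 1\}$. So the twist of $C_+$ by a $G$-torsor $\xi$ has Brauer class $[C_+] + c(\xi)$. An improper isometry over a separable closure interchanges the two factors of the Clifford algebra, so the twist of $C_+$ by $\xi_0$ is $C_-$. Thus $c(\xi_0) = [C_-] - [C_+]$.

If $4 \mid \deg A$, then $[C_+] + [C_-] = \alpha$ and $2[C_+] = 0$. Otherwise, $[C_+] + [C_-] = 0$ and $2[C_+] = \alpha$ \cite[9.12]{KMRT}. In both cases the difference is $\alpha$.
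\end{proof}

\para{Evaluation} \label{eval}
A system of local parameters at a point $x \in X(F)$ embeds $F(X)$ in an iterated Laurent series field over $F$. Specializing one parameter at a time gives a map $\varepsilon_x \colon H^d(F(X)) \to H^d(F)$. It is the identity on $H^d(F)$ and commutes with extension of $F$. On a class that comes from the \'etale cohomology of $X$, it is evaluation at $x$.

\begin{prop} \label{deg6}
Let $\eta \in H^1(F(X),G)$ be the generic fiber of $GL_1(A) \to X$. The class
\[
\theta = \alpha^{[2]} \cup c(\eta)
\]
belongs to $H^6_\nr(X)$. If $\alpha^{[3]} \ne 0$, it does not belong to $H^6(F)$.
\end{prop}

\begin{proof}
The first statement follows from \ref{unram}. Suppose that $\alpha^{[3]} \ne 0$. Then $\alpha$ is not a symbol, so $\ind A \ge 4$. The class $\theta$ comes from the \'etale cohomology of $X$, because $\eta$ extends to a torsor over $X$. Its value at $(s_0,1)$ is $0$. By \ref{bartels} and \eqref{three}, its value at $(s_0,-1)$ is $\alpha^{[3]}$. By \ref{eval}, a class in $H^6(F)$ would have the same value at both points.
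\end{proof}

\section{Proof of the main theorem} \label{final}

Let $G$ be as in \ref{MT}(1). Since $n \ne 4$, the quasi-split inner form of $G$ is $SO(q)/\mmu_2$ for a form $q$ of dimension $2n$. This group is adjoint, so $G$ is its twist by a torsor. Now \ref{noname} and \ref{propadj} prove (1).

For (2) and (3), we identify $BSO(A,\s)$ with $X = X_\la(A)$, where $\la = \Nrd(s_0)$, by \ref{link}. If $\deg A \ge 4$, then (2) is \ref{propind}. If $\deg A = 2$, then $X$ is open in the affine cone over a smooth quadric surface with a rational point, so it is rational. In (3), the class $[A]$ is not a symbol, so $\deg A \ge 4$ and \ref{deg6} applies. The Main Theorem is proved. \qed

\begin{eg} \label{laurent}
Let $F = \C((t_1)) \cdots ((t_N))$. The ring $H^*(F)$ is the exterior algebra on $H^1(F)$. Hence
\[
[A] = (a_1) \cup (b_1) + \cdots + (a_r) \cup (b_r)
\]
for linearly independent classes $(a_1), (b_1), \ldots, (a_r), (b_r)$. If $r \le 2$, then $\ind A \le 4$. If $r \ge 3$, then $[A]^{[3]} \ne 0$. So over this field the Main Theorem gives a complete answer: $BSO(A,\s)$ is stably rational if $\ind A \le 4$, and it is not retract rational otherwise.

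In the same way, \ref{MT}(3) applies to every orthogonal involution on
\[
M_m\big( (x_1,y_1) \otimes \cdots \otimes (x_r,y_r) \big)
\]
over $\C(x_1,y_1,\ldots,x_r,y_r)$, for all $m \ge 1$ and $r \ge 3$. This algebra has index $2^r$. Taking $r = 3$ gives examples of type $D_n$ for every $n$ divisible by $4$.
\end{eg}

We finish by showing that these examples cannot be detected in low degree. Here $-1$ need not be a square.

\begin{prop} \label{low}
For every $(A,\s)$ of even degree and every $d \le 3$, we have $H^d_\nr(BSO(A,\s)) = H^d(F)$.
\end{prop}

\begin{proof}
By \cite{M:2}, $[A]$ is the Clifford invariant of a quadratic form $\varphi$ of even dimension and trivial discriminant. Let $F = F_0 \subset F_1 \subset \cdots$ be the generic splitting tower of $\varphi$. Thus $F_{i+1} = F_i(\varphi_i)$, where $\varphi_i$ is the anisotropic part of $\varphi$ over $F_i$. Let $k$ be the least index with $\ind A_{F_k} \le 4$.

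Fix $i < k$. The variety $X$ has a smooth rational point, so over $F_i(X)$ the form $\varphi_i$ is still anisotropic and $A$ still has index at least $8$. Hence $\varphi_i$ has dimension at least $8$ and is not similar to a $3$-fold Pfister form over $F_i(X)$. For such a form, restriction to the function field of its quadric is injective on $H^d$ for $d \le 3$ \cite[\S 5]{A}. It follows that
\[
H^d(F(X)) \longrightarrow H^d(F_k(X))
\]
is injective.

Let $\theta \in H^d_\nr(X)$, and let $x$ be the base point of $X$. By \ref{MT}(2), $X$ is stably rational over $F_k$, so the image of $\theta$ in $H^d(F_k(X))$ lies in $H^d(F_k)$. By \ref{eval}, it is equal to the image of $\varepsilon_x(\theta)$. By injectivity, $\theta = \varepsilon_x(\theta) \in H^d(F)$.
\end{proof}

\end{document}
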